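\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\let\eps=\varepsilon
\let\rho=\varrho
\let\theta=\vartheta
\let\setminus=\smallsetminus
\newcommand{\FF}{\mathbb F}
\newcommand{\dco}{\delta_\chi^{\mathrm{co}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{The codegree chromatic threshold of the Fano plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the codegree chromatic threshold of the Fano plane is $1/2$, which answers a question of Balogh, Butterfield, Hu, Lenz, and Mubayi.
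More precisely, every Fano-free $3$-uniform hypergraph on $n$ vertices with minimum codegree at least $n/2-m$, where $m\geq1$, becomes bipartite after the deletion of $O(m)$ vertices, while its chromatic number can be as large as $m^{1/3}$.
\end{abstract}

\maketitle

\section{Introduction}

All hypergraphs in this note are $3$-uniform.
A set of vertices of a hypergraph $H$ is \emph{independent} if it contains no edge.
The \emph{chromatic number} $\chi(H)$ is the least number of independent sets that cover $V(H)$, and $H$ is \emph{bipartite} if $\chi(H)\leq2$.
We write $N(xy)$ for the set of vertices $z$ with $xyz\in E(H)$, and $\delta_2(H)$ for the \emph{minimum codegree} of $H$, that is, the least size of such a set over all pairs of distinct vertices $x,y$.

In 1973, Erd\H{o}s and Simonovits~\cite{ES} asked which minimum degree forces a graph without a given subgraph to have bounded chromatic number.
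The infimum of the normalised degrees with this property is called the \emph{chromatic threshold} of the forbidden graph.
Thomassen~\cite{Th} proved that it is $1/3$ for the triangle, and Allen, B\"ottcher, Griffiths, Kohayakawa, and Morris~\cite{ABGKM} determined it for every graph.

The study of this problem for hypergraphs was begun by Balogh, Butterfield, Hu, Lenz, and Mubayi~\cite{BBHLM} (see also~\cite{BL}).
They considered both the vertex degree and the codegree.
Our subject is the second version.
The \emph{codegree chromatic threshold}, or \emph{co-chromatic threshold}, of a hypergraph $F$ is
\[
\dco(F)=\inf\bigl\{\alpha\geq0:\ \text{the $F$-free $H$ with $\delta_2(H)\geq\alpha|V(H)|$ have bounded $\chi(H)$}\bigr\}\,.
\]

The basic example is the \emph{Fano plane} $\FF$, the hypergraph on seven vertices in which every pair lies in exactly one edge.
Since $\FF$ is not bipartite, the balanced complete bipartite hypergraph on $n$ vertices is $\FF$-free, and its minimum codegree is $\lfloor n/2\rfloor$.
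Mubayi~\cite{M} showed that this is asymptotically optimal.
Keevash~\cite{K} obtained a stability theorem and the exact result for large $n$, and DeBiasio and Jiang~\cite{DJ} later found a simpler proof of the latter.
In particular, $\dco(\FF)\leq1/2$.
A construction based on generalised Kneser hypergraphs in~\cite{BBHLM} gives $\dco(\FF)\geq2/5$, and the authors of that paper asked for the true value (Question~37 in the arXiv version).
We answer their question.

\begin{theorem}\label{thm:main}
We have $\dco(\FF)=1/2$.
\end{theorem}

So the Fano plane behaves differently from the triangle, for which the chromatic number stays bounded well below the extremal degree.
In fact, we can locate the transition exactly: the chromatic number is forced to be bounded if and only if the codegree is required to be within a constant of $n/2$.

\begin{theorem}\label{thm:window}
There are constants $C$ and $m_0$ with the following properties.
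\begin{enumerate}
\item[(i)] For every $m\geq1$, every $\FF$-free hypergraph $H$ on $n$ vertices with $\delta_2(H)\geq n/2-m$ can be made bipartite by deleting at most $Cm$ vertices. In particular, $\chi(H)\leq Cm+2$.
\item[(ii)] For all integers $m\geq m_0$ and $n\geq m+2$, there is an $\FF$-free hypergraph $H$ on $n$ vertices with $\delta_2(H)\geq n/2-m$ and $\chi(H)\geq m^{1/3}$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} follows at once.
Part~(i) with $m=1$ gives $\dco(\FF)\leq1/2$.
For $\alpha<1/2$, part~(ii) with $n$ much larger than $m$ gives $\FF$-free hypergraphs with $\delta_2(H)\geq\alpha n$ and arbitrarily large chromatic number.
In Section~\ref{sec:remarks} we also improve two lower bounds of~\cite{BBHLM} for the vertex degree version.

\section{Proof of Theorem~\ref{thm:window}}

The \emph{link} $L_v$ of a vertex $v$ is the graph formed by the pairs $xy$ with $vxy\in E(H)$.
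For a set $A$ of vertices, $e(A)$ is the number of edges inside $A$.
For sets $X,Y,Z$, we let $e(X,Y,Z)$ be the number of $(x,y,z)\in X\times Y\times Z$ with $xyz\in E(H)$.
Removing one vertex from $\FF$ leaves six vertices and four edges, which form the \emph{Pasch configuration}.
We shall find Fano planes in the following form: an edge $x_1x_2x_3$ and four distinct vertices $a,b,c,d$ span a copy of $\FF$ whenever
\begin{equation}\label{eq:fano}
x_1\in N(ab)\cap N(cd)\,,\qquad x_2\in N(ac)\cap N(bd)\,,\qquad x_3\in N(ad)\cap N(bc)\,.
\end{equation}
Note that~\eqref{eq:fano} already forces $x_1,x_2,x_3\notin\{a,b,c,d\}$.

\subsection{The construction}

Let $G$ be a hypergraph on a vertex set $K$, and let $U$ and $W$ be two further disjoint sets.
We describe the \emph{type} of a triple by listing the sets that contain its vertices.
Define $H(G,U,W)$ on $K\cup U\cup W$ by taking the edges of $G$ together with all triples of the types
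\[
UUW\,,\qquad UWW\,,\qquad KUW\,,\qquad KKU\,.
\]
This layout, a small set of large chromatic number attached to a complete bipartite hypergraph, is the one used in~\cite{BBHLM}.
There $G$ is a Kneser hypergraph, and about a third of the triples of type $KKU$ have to be discarded.
The next lemma shows that all of them can be kept if $G$ is sparse.
Recall that a \emph{Steiner triple system} is a hypergraph in which every pair lies in exactly one edge.

\begin{lemma}\label{lem:sts}
If $S\subseteq H(G,U,W)$ is a Steiner triple system on at least seven vertices, then at most one vertex of $S$ lies outside $K$.
\end{lemma}

\begin{proof}
Let $S$ have $u$, $w$, and $k$ vertices in $U$, $W$, and $K$, respectively.
Pairs of the types $UU$, $WW$, and $KW$ can only be covered by edges of the types $UUW$, $UWW$, and $KUW$, respectively.
Hence $S$ has exactly $\binom u2$, $\binom w2$, and $kw$ edges of these three types.
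Counting the pairs of type $UW$ gives
\begin{equation}\label{eq:count}
uw=u(u-1)+w(w-1)+kw\,.
\end{equation}
This can be rewritten as $(u-w)^2+(u-1)^2+(w-1)^2=2-2kw$, so $u\leq2$.

Every edge that meets $W$ also meets $U$.
Thus a vertex of $S$ in $W$ would lie in at most $u\leq2$ edges of $S$, whereas every vertex of $S$ lies in at least three.
Therefore $w=0$, and now~\eqref{eq:count} yields $u\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}\,(ii)]
We first find a hypergraph $G$ on $m$ vertices with $\chi(G)\geq m^{1/3}$ and without a Pasch configuration.
On $2m$ vertices, choose each triple independently with probability $p=(2m)^{-5/4}$.
The Pasch configuration has $24$ automorphisms, so its expected number of copies is at most $(2m)^6p^4/24=m/12$.
For $t=\lfloor m^{2/3}\rfloor$, the expected number of independent sets of size $t$ is at most $(2m)^t\exp\bigl(-p\binom t3\bigr)$, which tends to zero because $pt^2=\Omega(m^{1/12})$.
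So for large $m$ some outcome has at most $m$ Pasch configurations and no independent set of size $t$.
Deleting $m$ vertices, including one from each configuration, leaves the desired $G$.

Now let $H=H(G,U,W)$, where $|U|=\lceil(n-m)/2\rceil$ and $|W|=\lfloor(n-m)/2\rfloor$.
Pairs of the types $UU$ and $KU$ form an edge with every vertex of $W$.
Pairs of the types $WW$, $KW$, and $KK$ form an edge with every vertex of $U$.
Pairs of type $UW$ form an edge with every other vertex.
Hence $\delta_2(H)\geq|W|\geq n/2-m$, and clearly $\chi(H)\geq\chi(G)\geq m^{1/3}$.
By Lemma~\ref{lem:sts}, a copy of $\FF$ in $H$ would have six vertices in $K$, and these would span a Pasch configuration in $G$.
So $H$ is $\FF$-free.
\end{proof}

\subsection{The upper bound}

We need the weak regularity lemma in the following form.

\begin{lemma}[Frieze and Kannan~\cite{FK}]\label{lem:FK}
For every $\theta>0$ there is $T$ such that every hypergraph on $n$ vertices has a partition into non-empty sets $V_1,\dots,V_t$, with $t\leq T$, for which all vertex sets $X,Y,Z$ satisfy
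\[
\Bigl|e(X,Y,Z)-\sum_{i,j,k\in[t]}\frac{e(V_i,V_j,V_k)}{|V_i||V_j||V_k|}\,|X\cap V_i|\,|Y\cap V_j|\,|Z\cap V_k|\Bigr|\leq\theta n^3\,.
\]
\end{lemma}

The first step is to find an almost independent set that is as large as a neighbourhood.
The proof rests on the fact that among many dense sets some two have a dense intersection.
Pigeonhole arguments of this kind were applied to codegree problems by Piga, Sales, and Sch\"ulke~\cite{PSS} and, in combination with Ramsey's theorem, by Ding, Lamaison, Liu, Wang, and Yang~\cite{DLLWY}.

\begin{lemma}\label{lem:sparse}
For every $\eta\in(0,1)$ there is $n_0$ such that every $\FF$-free hypergraph $H$ on $n\geq n_0$ vertices has a vertex set $I$ with $|I|\geq\delta_2(H)-\eta n$ and $e(I)\leq\eta n^3$.
\end{lemma}

\begin{proof}
Put $s=\lceil2/\eta\rceil$ and $\beta=1/s^2$.
Apply Lemma~\ref{lem:FK} with $\theta=\eta\beta^3$ to obtain $V_1,\dots,V_t$, and fix a linear order on $V(H)$.
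To each pair $ab$ assign the set
\[
J(ab)=\{i\in[t]:|N(ab)\cap V_i|\geq\eta|V_i|\}\,.
\]
For four vertices $a<b<c<d$, let $X_1,X_2,X_3$ be the three intersections in~\eqref{eq:fano}, and assign to $abcd$ the three sets
\[
J_r(abcd)=\{i\in[t]:|X_r\cap V_i|\geq\beta|V_i|\}\,,\qquad r\in[3]\,.
\]
The number of possible values is bounded in terms of $\eta$.
So for large $n$, two applications of Ramsey's theorem give vertices $w_1<\dots<w_{2s}$ on which these assignments are constant, say with values $J$ and $J_1,J_2,J_3$.
Let $I=\bigcup_{i\in J}V_i$.
At most $\eta n$ vertices of $N(w_1w_2)$ lie outside $I$, so $|I|\geq\delta_2(H)-\eta n$.

We claim that $J\subseteq J_r$ for every $r\in[3]$.
Consider the matchings
\[
M_1=\{w_{2j-1}w_{2j}:j\in[s]\}\,,\quad M_2=\{w_jw_{s+j}:j\in[s]\}\,,\quad M_3=\{w_jw_{2s+1-j}:j\in[s]\}\,.
\]
If two pairs of $M_r$ have the vertices $a<b<c<d$, then they are $ab,cd$ for $r=1$, they are $ac,bd$ for $r=2$, and they are $ad,bc$ for $r=3$.
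Let $i\in J$.
The $s$ sets $N(f)\cap V_i$ with $f\in M_r$ have total size at least $2|V_i|$, and their union has size at most $|V_i|$.
Hence the sizes of their pairwise intersections sum to at least $|V_i|$, and two of them share at least $\beta|V_i|$ vertices.
This means that $i\in J_r$, as claimed.

Finally, let $X_1,X_2,X_3$ be the sets that belong to $w_1w_2w_3w_4$.
Since $H$ is $\FF$-free, we have $e(X_1,X_2,X_3)=0$.
Each $X_r$ contains at least $\beta|V_i|$ vertices of $V_i$ for every $i\in J$, so Lemma~\ref{lem:FK} yields $\beta^3e(I,I,I)\leq\theta n^3$.
Therefore $e(I)\leq\eta n^3$.
\end{proof}

For a set $A$ of at least four vertices and any vertex $v$, let $\rho_A(v)$ be the proportion of the pairs in $A$ that belong to $L_v$, and put
\[
A^+=\{v\in V(H):\rho_A(v)>5/6\}\,.
\]
Averaging the codegree over the pairs in $A$ gives
\begin{equation}\label{eq:avg}
\sum_{v\in V(H)}\rho_A(v)\geq\delta_2(H)\,.
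\end{equation}

\begin{lemma}\label{lem:plus}
If $H$ is $\FF$-free, then $A^+$ is independent.
\end{lemma}

\begin{proof}
Suppose that $x_1x_2x_3$ is an edge in $A^+$, and choose distinct $a,b,c,d\in A$ uniformly at random.
Condition~\eqref{eq:fano} asks for six triples to be edges, and each of them fails to be one with probability less than $1/6$.
So some choice gives a copy of $\FF$.
\end{proof}

The first half of the next proof shows that $H$ is close to a complete bipartite hypergraph, which is essentially the stability theorem of Keevash~\cite{K}.
The second half turns this into a bound on the number of exceptional vertices that does not depend on $n$.

\begin{prop}\label{prop:delete}
There are $\eps>0$ and $n_0$ such that the following holds for $n\geq n_0$ and $0\leq m\leq\eps n$.
Every $\FF$-free hypergraph $H$ on $n$ vertices with $\delta_2(H)\geq n/2-m$ can be made bipartite by deleting at most $20m$ vertices.
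\end{prop}

\begin{proof}
Otherwise there is a sequence of counterexamples $H=(V,E)$ with $n\to\infty$ and $m=o(n)$.
All asymptotic notation refers to this sequence.

Call a set $Z\subseteq V$ (that is, a sequence of sets) a \emph{half} if $|Z|\geq n/2-o(n)$ and $e(Z)=o(n^3)$.
For a half $Z$ we have $\sum_{v\in Z}\rho_Z(v)=3e(Z)/\binom{|Z|}2=o(n)$, so~\eqref{eq:avg} gives
\[
n/2-o(n)\leq\sum_{v\notin Z}\rho_Z(v)\leq|V\setminus Z|\leq n/2+o(n)\,.
\]
Consequently,
\begin{equation}\label{eq:half}
\sum_{v\notin Z}\bigl(1-\rho_Z(v)\bigr)=o(n)\,.
\end{equation}
Hence $Z^+$ contains all but $o(n)$ of the $n/2+o(n)$ vertices outside $Z$.
By Lemma~\ref{lem:plus}, the set $Z^+$ is therefore an independent half.

Lemma~\ref{lem:sparse} provides a half $I$.
Define
\[
B=I^+\,,\qquad A=B^+\,,\qquad B'=A^+\,,\qquad X=V\setminus(A\cup B')\,.
\]
The sets $B$, $A$, and $B'$ are independent halves.
As $\rho_B$ vanishes on $B$ and $\rho_A$ vanishes on $A$, the set $A$ is disjoint from both $B$ and $B'$.
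Deleting $X$ makes $H$ bipartite, so it suffices to show that $|X|\leq20m$ for large $n$.

We claim that for large $n$ every vertex $x$ satisfies
\begin{equation}\label{eq:oneside}
\min\{\rho_A(x),\rho_B(x)\}<1/20\,.
\end{equation}
If not, then there are $\Omega(n^6)$ tuples $(a,b,c,d,y,z)\in A^4\times B^2$ of distinct vertices with $ab,cd,yz\in L_x$.
By~\eqref{eq:half} for $Z=A$, only $o(n^3)$ triples of type $AAB$ are missing from $H$.
So for all but $o(n^6)$ of these tuples, $acy$, $bdy$, $adz$, and $bcz$ are edges.
Any such tuple satisfies~\eqref{eq:fano} with $(x_1,x_2,x_3)=(x,y,z)$, a contradiction.

Now let $D=B\cap B'$.
Since $B'$ contains all but $o(n)$ vertices outside $A$, we have $|B\setminus D|=o(n)$.
Thus $\rho_D(v)\leq\rho_B(v)+o(1)$ uniformly in $v$.
A vertex $x\in X$ lies in neither $A^+$ nor $B^+$, so by~\eqref{eq:oneside},
\[
\rho_A(x)+\rho_D(x)\leq\frac56+\frac1{20}+o(1)\leq\frac9{10}\,.
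\]
Moreover, $\rho_A$ vanishes on $A$, and $\rho_D$ vanishes on the independent set $B'\supseteq D$.
Hence $\rho_A(v)+\rho_D(v)\leq1$ for all $v\in A\cup B'$.
Adding the inequalities~\eqref{eq:avg} for $A$ and for $D$, we obtain
\[
n-2m\leq\sum_{v\in V}\bigl(\rho_A(v)+\rho_D(v)\bigr)\leq n-|X|+\frac9{10}|X|\,,
\]
that is, $|X|\leq20m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}\,(i)]
Take $\eps$ and $n_0$ from Proposition~\ref{prop:delete}, and let $C=\max\{20,1/\eps,n_0\}$.
If $n<n_0$ or $m>\eps n$, then $n\leq Cm$ and we may delete all vertices.
In every other case the proposition applies.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:main} remains true if all Steiner triple systems on at least seven vertices are forbidden simultaneously.
Indeed, after the removal of any vertex such a system still contains a cycle of length three.
By Lemma~\ref{lem:sts}, it is therefore enough to let $G$ have girth at least four and large chromatic number, and such hypergraphs exist by a theorem of Erd\H{o}s and Hajnal~\cite{EH}.

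The bound $Cm$ on the number of deleted vertices in Theorem~\ref{thm:window} is optimal up to the constant, since two independent sets cover at most $2m^{2/3}$ vertices of the hypergraph $G$ in part~(ii).
For the chromatic number a polynomial gap remains.

\begin{question}
For large $n$, how does the maximum chromatic number of an $\FF$-free hypergraph with minimum codegree at least $n/2-m$ grow with $m$?
\end{question}

Let $\delta_\chi(F)$ be defined like $\dco(F)$, but with the condition that every vertex lies in at least $\alpha\binom{|V(H)|}2$ edges.
Let $F_{3,2}$ have the edges $123$, $124$, $125$, and $345$, so that a hypergraph is $F_{3,2}$-free exactly when all sets $N(xy)$ are independent.
It was shown in~\cite{BBHLM} that $\delta_\chi(\FF)\geq9/17$ and $\delta_\chi(F_{3,2})\geq16/49$.
The Tur\'an densities give the upper bounds $3/4$ and $4/9$, respectively~\cite{dCF,FPS}.
Both lower bounds can be improved.

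\begin{prop}
We have $\delta_\chi(\FF)\geq4\sqrt2-5>0.656$ and $\delta_\chi(F_{3,2})\geq3/8$.
\end{prop}

\begin{proof}
In both constructions a fixed hypergraph $G$ of large chromatic number is placed on a set $K$, and the total number $n$ of vertices tends to infinity.
Degrees are divided by $\binom n2$, and lower order terms are omitted.

For the Fano plane, let $G$ contain no Pasch configuration, and put $u=2-\sqrt2$.
Split the other vertices into sets $U_1$, $U_2$, and $W$ of sizes $un/2$, $un/2$, and $(1-u)n$, and let $U=U_1\cup U_2$.
Add all triples of the types $UUW$, $UWW$, $KU_1U_2$, and $KUW$.
The degrees in $U$, $W$, and $K$ are $1-u^2$, $1-(1-u)^2$, and $2u(1-u)+u^2/2$, and each of these is at least $4\sqrt2-5$.

An edge with two vertices in $K$ lies inside $K$.
So a copy of $\FF$ meets $K$ in at most one vertex, in an edge, or in all seven vertices.
In the first case, $U$ and its complement would colour the copy properly with two colours.
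In the second case, the four remaining vertices would lie in pairwise different sets among $U_1,U_2,W$.
In the third case, $G$ would contain a Pasch configuration.
All three are impossible.

For $F_{3,2}$, fix $0<\eps<1/100$.
Let $G$ be the generalised Kneser hypergraph whose vertices are the $k$-subsets of $[N]$ and whose edges are the triples with empty intersection.
It is known (see~\cite{S,BBHLM}) that $\chi(G)$ can be made arbitrarily large while $k\geq(2/3-\eps)N$.
Split the other vertices into sets $A$ and $B$ of sizes $3n/4$ and $n/4$, and colour the pairs in $A$ with the elements of $[N]$ as evenly as possible.
Add all triples of type $AAB$, and all triples $Xaa'$ with $X\in K$ and $a,a'\in A$ for which the colour of $aa'$ lies in $X$.
The degrees in $A$, $B$, and $K$ are at least $3/8$, $9/16$, and $(2/3-\eps)\cdot9/16$.

It remains to check that all neighbourhoods are independent.
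The neighbourhood of a pair in $A$ consists of $B$ and of sets in $K$ with a common element, so it spans no edge.
The neighbourhood of a pair $X,Y\in K$ consists of $k$-subsets of $[N]\setminus(X\cap Y)$.
This set has at most $(2/3+2\eps)N$ elements, so any three of its $k$-subsets share at least $k-6\eps N>0$ elements.
Every other neighbourhood is contained in the independent set $A$.
Letting $\eps\to0$ completes the proof.
\end{proof}

We have no matching upper bound in either case, but we expect the second construction to be optimal.

\begin{conj}
We have $\delta_\chi(F_{3,2})=3/8$.
\end{conj}

\begin{thebibliography}{99}

\bibitem{ABGKM} P.~Allen, J.~B\"ottcher, S.~Griffiths, Y.~Kohayakawa, and R.~Morris, \emph{The chromatic thresholds of graphs}, Adv. Math. \textbf{235} (2013), 261--295.

\bibitem{BBHLM} J.~Balogh, J.~Butterfield, P.~Hu, J.~Lenz, and D.~Mubayi, \emph{On the chromatic thresholds of hypergraphs}, Combin. Probab. Comput. \textbf{25} (2016), 172--212; arXiv:1103.1416.

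\bibitem{BL} J.~Balogh and J.~Lenz, \emph{Hypergraphs with zero chromatic threshold}, Graphs Combin. \textbf{32} (2016); arXiv:1307.7363.

\bibitem{dCF} D.~de Caen and Z.~F\"uredi, \emph{The maximum size of $3$-uniform hypergraphs not containing a Fano plane}, J. Combin. Theory Ser. B \textbf{78} (2000), 274--276.

\bibitem{DJ} L.~DeBiasio and T.~Jiang, \emph{On the co-degree threshold for the Fano plane}, European J. Combin. \textbf{36} (2014), 151--158.

\bibitem{DLLWY} L.~Ding, A.~Lamaison, H.~Liu, S.~Wang, and H.~Yang, \emph{On $3$-graphs with vanishing codegree Tur\'an density}, arXiv:2407.08771.

\bibitem{EH} P.~Erd\H{o}s and A.~Hajnal, \emph{On chromatic number of graphs and set-systems}, Acta Math. Acad. Sci. Hungar. \textbf{17} (1966), 61--99.

\bibitem{ES} P.~Erd\H{o}s and M.~Simonovits, \emph{On a valence problem in extremal graph theory}, Discrete Math. \textbf{5} (1973), 323--334.

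\bibitem{FK} A.~Frieze and R.~Kannan, \emph{Quick approximation to matrices and applications}, Combinatorica \textbf{19} (1999), 175--220.

\bibitem{FPS} Z.~F\"uredi, O.~Pikhurko, and M.~Simonovits, \emph{The Tur\'an density of the hypergraph $\{abc,ade,bde,cde\}$}, Electron. J. Combin. \textbf{10} (2003), R18.

\bibitem{K} P.~Keevash, \emph{A hypergraph regularity method for generalized Tur\'an problems}, Random Structures Algorithms \textbf{34} (2009), 123--164.

\bibitem{M} D.~Mubayi, \emph{The co-degree density of the Fano plane}, J. Combin. Theory Ser. B \textbf{95} (2005), 333--337.

\bibitem{PSS} S.~Piga, M.~Sales, and B.~Sch\"ulke, \emph{The codegree Tur\'an density of tight cycles minus one edge}, Combin. Probab. Comput. \textbf{32} (2023), 881--884.

\bibitem{S} K.~S. Sarkaria, \emph{A generalized Kneser conjecture}, J. Combin. Theory Ser. B \textbf{49} (1990), 236--240.

\bibitem{Th} C.~Thomassen, \emph{On the chromatic number of triangle-free graphs of large minimum degree}, Combinatorica \textbf{22} (2002), 591--596.

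\end{thebibliography}

\end{document}
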